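\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\C{\mathbf C}
\def\F{\mathbf F}
\def\1{\mathbf 1}
\def\SH{\mathcal{SH}}
\def\MGL{\mathrm{MGL}}
\def\KM{K^{\mathrm M}}
\def\KMW{K^{\mathrm{MW}}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gal}{Gal}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

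\title{The multiplicative extension problem for Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field in which $-1$ is a square. By Milnor's conjecture, the Witt ring $W(F)$ is a filtered $\F_2$-algebra with associated graded ring $\KM_*(F)/2$. When $F$ has characteristic $2$ or is a function field over an arbitrary ground field, we prove that there is a ring isomorphism
\[W(F)\cong \KM_*(F)/2\]
if and only if the cube of the fundamental ideal is zero. In the remaining cases we deduce that Milnor $K$-theory does not lift multiplicatively to the motivic stable stems of $F$, even after $2$-completion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Witt ring $W(F)$ of symmetric bilinear forms over a field $F$ is filtered by the powers of the ideal $I(F)$ of even-dimensional forms. Milnor \cite{Milnor70} asked whether the associated graded ring is $k_*(F)=\KM_*(F)/2$. This was proved by Kato \cite{Kato} in characteristic $2$ and by Orlov, Vishik, and Voevodsky \cite{OVV} in other characteristics. An extension problem remains. If $-1$ is a square in $F$, then $W(F)$ is an $\F_2$-algebra, so that all additive extensions split, and one may ask whether the multiplicative ones do too: is there a ring isomorphism
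\begin{equation*}\label{eqn:question}\tag{$*$}
W(F)\cong k_*(F)\,?
\end{equation*}
No naturality in $F$ is required.

The answer is positive for the Witt rings that one usually computes. It is positive if $I^3(F)=0$, and in characteristic not $2$ it stays positive when $F$ is replaced by $F(\!(t)\!)$. By Pstr\k{a}gowski's recent proof of the elementary type conjecture \cite{Pstragowski}, it is positive whenever $F$ has finitely many square classes (see Example~\ref{ex:positive}). We do not know a printed source for the question, and to our knowledge no field was known for which the answer is negative. We show that it is negative in general, and we determine it for two large classes of fields. By a \emph{function field} we mean a finitely generated extension of positive transcendence degree of an arbitrary field.

\begin{theorem*}
Let $F$ be a field of characteristic $2$ or a function field, and suppose that $-1$ is a square in $F$. The following are equivalent:
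\begin{enumerate}
\item $W(F)$ and $k_*(F)$ are isomorphic rings;
\item $W(F)/I^4(F)$ and $k_*(F)/k_{\geq 4}(F)$ are isomorphic rings;
\item the projection $\KMW_*(F)\to\KM_*(F)$ has a section in the category of graded rings;
\item $I^3(F)=0$.
\end{enumerate}
The last condition means that $[F:F^2]\leq 4$ in characteristic $2$, and that $\cd_2F\leq 2$ otherwise.
\end{theorem*}

For instance, \eqref{eqn:question} fails for $\F_2(x,y,z)$, $\C(x,y,z)$, $\F_5(x,y)$, $\Q(\sqrt{-1})(t)$, and $\Q_5(t)$. The theorem is the combination of Theorems~\ref{thm:main}, \ref{thm:graded}, and~\ref{thm:KMW}, which also treat function fields in which $-1$ is not a square.

The same extension problem occurs in motivic homotopy theory. The zero line $\bigoplus_n\pi_{-n,-n}$ of the sphere spectrum is $\KMW_*(F)$ by a theorem of Morel \cite{Morel12}, while that of algebraic cobordism is $\KM_*(F)$ (\cite[Theorem 3.8 and Remark 3.10]{Hoyois}). Milnor $K$-theory therefore acts on the homotopy groups of every $\MGL$-module. Bachmann and Hopkins \cite{BH} have expressed the $p$-complete cobordism groups of a field of characteristic $p$ in terms of $\KM_*(F)$, and its $p$-complete stable stems in terms of $\KMW_*(F)$; see \cite{BBX} for the stable stems away from the characteristic. Our result shows that, at $p=2$, the ring of stable stems is in general not an algebra over Milnor $K$-theory compatibly with the Hurewicz map (Corollary~\ref{cor:stems}).

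The closest earlier problem known to us is the question of Hopkins and Wickelgren \cite{HW} whether the Galois cochains of a field are formal, for which negative answers can be found in \cite{Positselski,MS}. It concerns a different refinement of the ring $k_*(F)$, and we make no use of those examples. We do not characterize all the fields satisfying~\eqref{eqn:question}, and we say nothing about the higher coherences of the motivic sphere at odd primes.

\subsection*{Outline of the proof}
Assume that $-1$ is a square in $F$.
\begin{enumerate}
\item An isomorphism~\eqref{eqn:question} corrects the one-fold Pfister form of $f\in F^\times$ to an expression that is additive in $f$ and still satisfies the Steinberg relation. Let $\gamma(f)\in k_2(F)$ be the leading term of the correction and let $\theta(f)=\{f\}\gamma(f)\in k_3(F)$.
\item Additivity implies that every symbol $\{f,g,h\}$ is a sum of seven values of $\theta$. It therefore suffices to show that $\theta$ is killed by enough homomorphisms out of $k_3(F)$.
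\item In characteristic $2$, the Steinberg relation implies that the logarithmic differential forms attached to $\theta(f)$ and $\theta(1-f)$ differ by a square factor. The Cartier operator forces both to be zero.
\item On a curve, the Steinberg relation implies that $\gamma(f)$ vanishes at almost all closed points where $f$ is a square. Weil reciprocity and a moving lemma turn this into the vanishing of the residues of $\theta(f)$.
\end{enumerate}

\section{Preliminaries}

For a field $F$ we write $F'=F(\sqrt{-1})$, so that $F'=F$ in characteristic $2$. We denote by $\cd_2F$ the cohomological $2$-dimension of the absolute Galois group of $F$.

\subsection{Witt rings and Milnor \texorpdfstring{$K$}{K}-theory}

For $f\in F^\times$, let $\pf f=\langle f\rangle-1\in I(F)$. This element depends only on the square class of $f$, and
\begin{gather}
\label{eqn:product}\pf{fg}=\pf f+\pf g+\pf f\pf g,\\
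\label{eqn:steinberg}\pf f\pf{1-f}=0\qquad (f\neq 1).
\end{gather}
The ring $k_*(F)$ is commutative and satisfies $\{f,f\}=\{f,-1\}$. Thus $\{f\}^2=0$ in $k_*(F')$. We also have $2=0$ in $W(F')$, and the kernel of $W(F)\to W(F')$ is $2W(F)$ (\cite[Chapter VII, \S3]{Lam}).

We need the following theorem in degrees $n\leq 3$ only.

\begin{theorem}[\cite{Kato,OVV,Voevodsky}]\label{thm:milnor}
The rule $\{f_1,\dotsc,f_n\}\mapsto\pf{f_1}\dotsm\pf{f_n}$ defines an isomorphism $k_n(F)\cong I^n(F)/I^{n+1}(F)$. In characteristic not $2$, the Galois symbol is an isomorphism $k_n(F)\cong H^n(F,\Z/2)$.
\end{theorem}

We identify $k_n(F)$ with $I^n(F)/I^{n+1}(F)$. In characteristic not $2$, the Hauptsatz of Arason and Pfister (\cite[Chapter X, \S5]{Lam}) says that a form of dimension $<2^n$ in $I^n(F)$ is hyperbolic. Hence $k_3(F)=0$ implies $I^3(F)=0$, and in particular $I^3(F)=0$ if $\cd_2F\leq 2$. In characteristic $2$, one has $I^3(F)=0$ if and only if $[F:F^2]\leq 4$ (\cite{Milnor71}).

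\subsection{Residues}

Let $Y$ be a smooth projective integral curve over a field $L$. A closed point $z\in Y$, with valuation $v_z$ and residue field $\kappa(z)$, determines residue maps $\partial_z\colon k_n(L(Y))\to k_{n-1}(\kappa(z))$. They satisfy $\partial_z\{g\}=v_z(g)$ and
\begin{equation}\label{eqn:unit}
\partial_z(\{u\}\alpha)=\{u(z)\}\,\partial_z\alpha\qquad\text{if }v_z(u)=0.
\end{equation}
Suppose that $\partial_z\alpha=0$. By~\eqref{eqn:unit}, the class $\alpha(z)=\partial_z(\{\pi\}\alpha)$ does not depend on the uniformizer $\pi$, and
\begin{equation}\label{eqn:value}
\partial_z(\{g\}\alpha)=v_z(g)\,\alpha(z)\qquad\text{for all }g\in L(Y)^\times.
\end{equation}
Any $\alpha\in k_n(L(Y))$ has only finitely many nonzero residues, and these obey Weil's reciprocity law
\begin{equation}\label{eqn:weil}
\sum_{z}N_{\kappa(z)/L}(\partial_z\alpha)=0\quad\text{in }k_{n-1}(L).
\end{equation}
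We refer to \cite[Chapter 7]{GS} for these facts.

\section{Logarithms}

In this section $F$ is an arbitrary field. Each of the splittings mentioned in the introduction gives rise to the following structure, as we will see in \S\ref{sec:applications}.

\begin{definition}\label{def:log}
A \emph{logarithm} on $F$ is a map $s\colon F^\times\to W(F')/I^4(F')$ such that
\begin{enumerate}
\item $s(f)\equiv\pf f$ modulo $I^2(F')$;
\item $s(fg)=s(f)+s(g)$;
\item $s(f)s(1-f)=0$ for $f\neq 1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:exists}
If $I^3(F')=0$, then $F$ admits a logarithm.
\end{lemma}

\begin{proof}
Choose an $\F_2$-linear section of $I(F')\to k_1(F')$ and let $s(f)$ be the image of $\{f\}$. The first two conditions are clear. Since $I^3(F')=0$, we have $s(f)s(1-f)=\pf f\pf{1-f}=0$.
\end{proof}

Given a logarithm $s$ and $f\in F^\times$, let $\gamma(f)\in k_2(F')$ be the class of $s(f)-\pf f$ modulo $I^3(F')$, and let
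\[\theta(f)=\{f\}\gamma(f)\in k_3(F').\]

\begin{lemma}\label{lem:gamma}
Let $f,g\in F^\times$.
\begin{enumerate}
\item $\gamma(fg)=\gamma(f)+\gamma(g)+\{f,g\}$.
\item If $f+g$ is the square of an element of $F^\times$, then $\{g\}\gamma(f)=\{f\}\gamma(g)$ in $k_3(F')$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from~\eqref{eqn:product} and the additivity of $s$. Since $2=0$ in $W(F')$, the map $s$ factors through square classes, and hence so does $\gamma$. To prove the second assertion we may therefore assume that $g=1-f$. Write $s(f)=\pf f+a$ and $s(g)=\pf g+b$ with $a,b\in I^2(F')/I^4(F')$. Then $ab=0$, and by~\eqref{eqn:steinberg},
\[0=s(f)s(g)=\pf f\,b+\pf g\,a.\]
The right-hand side is the element $\{f\}\gamma(g)+\{g\}\gamma(f)$ of $I^3(F')/I^4(F')$.
\end{proof}

The next lemma is an instance of the polarization of cubic maps over $\F_2$, familiar from the theory of code loops \cite{Griess}.

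\begin{lemma}\label{lem:seven}
For all $f,g,h\in F^\times$, the following identity holds in $k_3(F')$:
\[\{f,g,h\}=\theta(f)+\theta(g)+\theta(h)+\theta(fg)+\theta(fh)+\theta(gh)+\theta(fgh).\]
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:gamma} (1) and the fact that classes of degree $1$ square to zero, we find
\begin{align*}
\theta(fg)&=(\{f\}+\{g\})(\gamma(f)+\gamma(g)),\\
\theta(fgh)&=(\{f\}+\{g\}+\{h\})(\gamma(f)+\gamma(g)+\gamma(h))+3\{f,g,h\},
\end{align*}
and similarly for $\theta(fh)$ and $\theta(gh)$. In the sum of the seven terms, each product of the type $\{f\}\gamma(f)$ occurs four times and each product of the type $\{f\}\gamma(g)$ occurs twice. Only $\{f,g,h\}$ remains.
\end{proof}

\section{Fields of characteristic two}

Let $F$ be a field of characteristic $2$ and let $\Omega^*_F$ be its algebra of absolute differential forms. There is a ring homomorphism $\dlog\colon k_*(F)\to\Omega^*_F$ sending $\{f\}$ to $df/f$, and its image consists of closed forms. Recall from \cite[\S9.2]{GS} that the Cartier operator is an additive map $C$ from closed $n$-forms to $n$-forms such that
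\begin{equation}\label{eqn:cartier}
C(\lambda^2\omega)=\lambda\, C(\omega)\quad\text{and}\quad C(\dlog\alpha)=\dlog\alpha
\end{equation}
for $\lambda\in F$, $\omega$ closed, and $\alpha\in k_n(F)$.

\begin{lemma}\label{lem:cartier}
For any logarithm on $F$ and any $f\in F^\times$, we have $\dlog\theta(f)=0$.
\end{lemma}

\begin{proof}
This is clear if $f=1$. Otherwise let $g=1-f$ and $\lambda=f/g$, so that $dg/g=\lambda\,df/f$. Note that $\lambda\neq 0$, and that $\lambda\neq 1$ because $f+g=1$. By Lemma~\ref{lem:gamma} (2),
\[\dlog\theta(g)=\lambda\dlog(\{f\}\gamma(g))=\lambda\dlog(\{g\}\gamma(f))=\lambda^2\dlog\theta(f).\]
Applying $C$ and using~\eqref{eqn:cartier}, we obtain $\dlog\theta(g)=\lambda\dlog\theta(f)$. Thus $(\lambda^2-\lambda)\dlog\theta(f)=0$.
\end{proof}

\begin{proposition}\label{prop:char2}
If a field $F$ of characteristic $2$ admits a logarithm, then $[F:F^2]\leq 4$.
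\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:seven} and~\ref{lem:cartier}, $df\wedge dg\wedge dh=0$ for all $f,g,h\in F$. The differentials of a $2$-basis of $F$ form a basis of $\Omega^1_F$, so a $2$-basis has at most two elements.
\end{proof}

\begin{remark}
For $F=\F_2(x,y,z)$ the obstruction is finite. The proof uses only the square classes of the seven nonconstant squarefree monomials $f$ in $x,y,z$ and those of the seven elements $1-f$.
\end{remark}

\section{Function fields}

In \S\ref{sub:primitive} and \S\ref{sub:residues}, $K$ is an infinite perfect field of characteristic not $2$, $X$ is a smooth projective geometrically integral curve over $K$, and $F=K(X)$. For a finite extension $L$ of $K$, we write $L(X)$ for the function field of $X_L$. The projection $X_L\to X$ is \'etale.

\subsection{Primitive points}\label{sub:primitive}

A closed point $z\in X_L$ with image $x\in X$ will be called \emph{primitive} if $\kappa(x)\to\kappa(z)$ is an isomorphism. We will apply the reciprocity law on $X_L$, whereas a logarithm on $F$ constrains only functions on $X$. Those constraints can be used at primitive points, and the following lemma provides enough of them.

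\begin{lemma}\label{lem:moving}
Let $L$ be a finite extension of $K$ and let $\varphi\in L(X)$ be nonconstant. Then there exists $c\in L^\times$ such that every zero of $\varphi-c^2$ on $X_L$ is primitive.
\end{lemma}

\begin{proof}
Regard $L$ as a subfield of an algebraic closure $\bar K$, and let $\sigma_1,\dotsc,\sigma_n\colon L\to\bar K$ be the $K$-embeddings, $\sigma_1$ being the inclusion. Let $\varphi_i\in\bar K(X)$ be the image of $\varphi$ under $\sigma_i$. Since $X$ is a curve, for each $i\geq 2$ there is a nonzero polynomial $P_i$ in two variables over $\bar K$ with $P_i(\varphi_1,\varphi_i)=0$. The map $(\sigma_1,\dotsc,\sigma_n)$ induces an isomorphism $L\otimes_K\bar K\cong\bar K^n$. As $K$ is infinite, the image of $L$ is Zariski dense in $\bar K^n$. We can therefore choose $c\in L^\times$ such that
\[P_i(c^2,\sigma_i(c)^2)\neq 0\quad\text{for all }i\geq 2.\]

Let $z$ be a zero of $\varphi-c^2$, let $x$ be its image in $X$, and let $\bar z\in X(\bar K)$ be a geometric point over $z$. Then $\kappa(x)$ is the field of definition $K(\bar z)$ and $\kappa(z)$ is the compositum $L\cdot K(\bar z)$. If $z$ is not primitive, some $\tau\in\Gal(\bar K/K)$ fixes $\bar z$ and restricts on $L$ to $\sigma_i$ with $i\geq 2$. Applying $\tau$ to the equation $\varphi_1(\bar z)=c^2$, we see that $\varphi_i$ is regular at $\bar z$ with value $\sigma_i(c)^2$. Hence $P_i(c^2,\sigma_i(c)^2)=0$, contrary to the choice of $c$.
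\end{proof}

\subsection{The residues of \texorpdfstring{$\theta$}{theta}}\label{sub:residues}

Assume given a logarithm on $F$. If $L$ is a finite extension of $K$ containing $\sqrt{-1}$, we choose an $F$-embedding $F'\subset L(X)$ and view $\gamma(f)$ and $\theta(f)$ as classes over $L(X)$.

\begin{lemma}\label{lem:split}
Let $L$ be as above, let $f\in F^\times$, and let $z\in X_L$ be a primitive point such that $v_z(f)=0$ and $\partial_z\gamma(f)=0$. If $f(z)$ is a square in $\kappa(z)$, then $\gamma(f)(z)=0$.
\end{lemma}

\begin{proof}
Let $x\in X$ be the image of $z$ and let $\pi$ be a uniformizer at $x$. Since $\kappa(x)=\kappa(z)$, there is a unit $r\in\mathcal O_{X,x}$ such that $r^2-f$ vanishes at $x$. Since $2r$ is a unit, we may arrange, replacing $r$ by $r+\pi$ if necessary, that $g=r^2-f$ is a uniformizer at $x$. It is then a uniformizer at $z$. By Lemma~\ref{lem:gamma} (2) and~\eqref{eqn:unit},
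\[\gamma(f)(z)=\partial_z(\{g\}\gamma(f))=\partial_z(\{f\}\gamma(g))=\{f(z)\}\,\partial_z\gamma(g)=0.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:residue}
Let $L$ be a finite extension of $K$ containing $\sqrt{-1}$ and let $z_0$ be an $L$-rational point of $X_L$. Then $\partial_{z_0}\theta(f)=0$ for every $f\in F^\times$.
\end{proposition}

\begin{proof}
Let $S\subset X_L$ be a finite set of closed points containing $z_0$, the zeros and poles of $f$, and the points where $\gamma(f)$ has a nonzero residue. By weak approximation there is $q\in L(X)^\times$ such that $\varphi=fq^2$ has a pole at $z_0$ and vanishes at the other points of $S$. Choose $c\in L^\times$ as in Lemma~\ref{lem:moving}, and put
\[g=\varphi-c^2,\qquad\alpha=\{g\}\gamma(f)\in k_3(L(X)).\]
We compute the residues of $\alpha$.

At $z_0$, the function $g/\varphi=1-c^2/\varphi$ is a unit with value $1$. Since $\{\varphi\}=\{f\}$, formula~\eqref{eqn:unit} gives $\partial_{z_0}\alpha=\partial_{z_0}\theta(f)$.

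At any other point $z\in S$, the function $g$ is a unit with value $-c^2$. This is a square in $L$, so $\partial_z\alpha=0$ by~\eqref{eqn:unit}.

At a point $z\notin S$, we have $\partial_z\alpha=v_z(g)\,\gamma(f)(z)$ by~\eqref{eqn:value}. If $v_z(g)<0$, then $v_z(g)=v_z(\varphi)=2v_z(q)$ is even. If $v_z(g)>0$, then $z$ is primitive, $q$ is a unit at $z$, and $f(z)=(c/q(z))^2$, so that $\gamma(f)(z)=0$ by Lemma~\ref{lem:split}. Hence $\partial_z\alpha=0$ in all cases.

Since $\kappa(z_0)=L$, the reciprocity law~\eqref{eqn:weil} for $\alpha$ reads $\partial_{z_0}\theta(f)=0$.
\end{proof}

\begin{corollary}\label{cor:points}
If $x\in X$ is a closed point such that $\sqrt{-1}\in\kappa(x)$, then $k_2(\kappa(x))=0$.
\end{corollary}

\begin{proof}
Let $L=\kappa(x)$ and let $z_0$ be the tautological rational point of $X_L$ over $x$. Let $\pi\in\mathcal O_{X,x}$ be a uniformizer and let $u,w\in\mathcal O_{X,x}$ be units. By Lemma~\ref{lem:seven} and Proposition~\ref{prop:residue},
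\[\{u(x),w(x)\}=\partial_{z_0}\{\pi,u,w\}=0.\]
These symbols generate $k_2(L)$.
\end{proof}

\subsection{The main theorem}

\begin{proposition}\label{prop:function}
If a function field $F$ of characteristic not $2$ admits a logarithm, then $\cd_2F'\leq 2$.
\end{proposition}

\begin{proof}
Choose a subfield $K\subset F$ over which $F$ is finitely generated of transcendence degree $1$. We first reduce to the case where $K$ is perfect. Suppose that the characteristic is an odd prime $p$, and let $F_1$ be the compositum of $F$ and the perfect closure of $K$. Let $s$ be a logarithm on $F$. For $f\in F_1^\times$, choose $m$ with $f^{p^m}\in F$ and let $s_1(f)$ be the image of $s(f^{p^m})$ in $W(F_1')/I^4(F_1')$. Since $p$ is odd, this is independent of $m$, and $f^{p^m}$ has the same square class as $f$. As $(1-f)^{p^m}=1-f^{p^m}$, the map $s_1$ is a logarithm on $F_1$. The fields $F'$ and $F_1'$ have the same absolute Galois group, so we may replace $F$ by $F_1$.

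Replacing $K$ by its algebraic closure in $F$, we may now assume that $F=K(X)$ for a smooth projective geometrically integral curve $X$ over a perfect field $K$. Let $K_1$ be a finite extension of $K$ that contains $\sqrt{-1}$ and over which $X$ has a rational point. We claim that $\cd_2K_1\leq 1$.

This is clear if $K$ is finite, so suppose that $K$ is infinite and let $L$ be any finite extension of $K_1$. By the Riemann--Roch theorem there is a function $\varphi\in L(X)$ whose polar divisor is an odd multiple of a rational point. Choose $c$ as in Lemma~\ref{lem:moving}. The divisor of zeros of $\varphi-c^2$ has odd degree, so it contains a point $z$ with $[\kappa(z):L]$ odd. Since $z$ is primitive, $\kappa(z)$ is the residue field of a closed point of $X$, and $k_2(\kappa(z))=0$ by Corollary~\ref{cor:points}. The map $k_2(L)\to k_2(\kappa(z))$ is injective because the degree is odd. By Theorem~\ref{thm:milnor}, we conclude that $H^2(L,\Z/2)=0$ for every finite extension $L$ of $K_1$. Passing to the limit, $H^2(G,\Z/2)=0$ for a Sylow $2$-subgroup $G$ of the absolute Galois group of $K_1$, which proves the claim.

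It follows that $\cd_2K_1(X)\leq 2$ (\cite[Chapter II, \S4.2]{SerreCG}). The field $K_1(X)$ is a finite extension of $F'$, and the absolute Galois group of $F'$ is torsion-free by the Artin--Schreier theorem. A torsion-free profinite group has the same cohomological $2$-dimension as its open subgroups (\cite{Serre65}), whence $\cd_2F'\leq 2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be a field of characteristic $2$ or a function field. The following are equivalent:
\begin{enumerate}
\item $F$ admits a logarithm;
\item $[F:F^2]\leq 4$ if the characteristic is $2$, and $\cd_2F'\leq 2$ if it is not;
\item $I^3(F')=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:char2} and~\ref{prop:function} show that (1) implies (2). That (2) implies (3) was recalled after Theorem~\ref{thm:milnor}, and (3) implies (1) by Lemma~\ref{lem:exists}.
\end{proof}

\section{Applications}\label{sec:applications}

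Except in Example~\ref{ex:positive}, $F$ denotes a field of characteristic $2$ or a function field.

\subsection{Gradings on Witt rings}

By a \emph{standard grading} on a commutative $\F_2$-algebra $A$ we mean a ring grading $A=\bigoplus_{n\geq 0}A_n$ such that $A_0=\F_2$ and $A$ is generated by $A_1$. Let $\bar W=W(F)/2$ and let $\bar I$ be the image of $I(F)$. This maximal ideal is generated by the square-zero elements $\pf f$, so it is the only maximal ideal of $\bar W$. Thus, for a standard grading on $\bar W$ or on $\bar W/\bar I^4$, the part of degree $\geq n$ is the image of $\bar I^n$, and the ring is isomorphic to its associated graded ring. If $-1$ is a square, then $\bar W=W(F)$, and by Theorem~\ref{thm:milnor} the first two conditions below are those of the theorem in the introduction.

\begin{theorem}\label{thm:graded}
The following are equivalent:
\begin{enumerate}
\item $\bar W$ admits a standard grading;
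\item $\bar W/\bar I^4$ admits a standard grading;
\item $I^3(F')=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is clear that (1) implies (2). Given a standard grading on $\bar W/\bar I^4$, let $s(f)$ be the component of $\pf f$ in degree $1$. The component in degree $0$ is zero, so $s(f)\equiv\pf f$ modulo $\bar I^2$. The degree $1$ part of~\eqref{eqn:product} says that $s(fg)=s(f)+s(g)$, and the degree $2$ part of~\eqref{eqn:steinberg} says that $s(f)s(1-f)=0$. Composing with $\bar W/\bar I^4\to W(F')/I^4(F')$, we obtain a logarithm, and (3) follows from Theorem~\ref{thm:main}.

Assume (3). Since $\bar W$ embeds in $W(F')$, we have $\bar I^3=0$. If $A_1$ is any linear complement of $\bar I^2$ in $\bar I$, then $\bar W=\F_2\oplus A_1\oplus\bar I^2$ is a standard grading.
\end{proof}

\begin{corollary}
Let $F$ be a finitely generated field in which $-1$ is a square. Then $W(F)\cong k_*(F)$ as rings if and only if $F$ is a finite field, a global field, or a field of transcendence degree $2$ over $\F_2$.
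\end{corollary}

\begin{proof}
Let $d$ be the transcendence degree of $F$ over its prime field. If $d=0$, then $I^3(F)=0$ and the last paragraph of the previous proof applies. Otherwise $F$ is a function field. We have $[F:F^2]=2^d$ in characteristic $2$, $\cd_2F=d+1$ in odd characteristic, and $\cd_2F=d+2$ in characteristic zero (\cite[Chapter II, \S4]{SerreCG}). Now apply Theorems~\ref{thm:main} and~\ref{thm:graded}.
\end{proof}

\begin{example}\label{ex:positive}
Some hypothesis on $F$ is needed in Theorem~\ref{thm:graded}. Let $F$ have characteristic not $2$ and contain $\sqrt{-1}$. By Springer's theorem, $W(F(\!(t)\!))\cong W(F)[\epsilon]/(\epsilon^2)$ with $\epsilon=\pf t$. Thus $\C(\!(t_1)\!)\dotsm(\!(t_n)\!)$ satisfies~\eqref{eqn:question} although $I^n\neq 0$. More generally, if $F$ has finitely many square classes, its maximal pro-$2$ Galois group is of elementary type by \cite{Pstragowski}. Its Witt ring is then obtained from Witt rings with $I^3=0$ by adjoining such elements $\epsilon$ and by forming fiber products over $\F_2$ (see \cite{JW}). Both operations preserve the existence of a standard grading, so~\eqref{eqn:question} holds. In characteristic $2$, a field with finitely many square classes is perfect and its Witt ring is $\F_2$. On the other hand, \eqref{eqn:question} is not stable under adjoining a variable: it holds for $\C(\!(x)\!)(\!(y)\!)$ and fails for $\C(\!(x)\!)(\!(y)\!)(t)$.
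\end{example}

\subsection{Milnor--Witt \texorpdfstring{$K$}{K}-theory}

Recall from \cite{Morel12} that the graded ring $\KMW_*(F)$ is generated by symbols $[f]$ of degree $1$ and an element $\eta$ of degree $-1$, and that $\KMW_*(F)/\eta=\KM_*(F)$. Let $h=2+\eta[-1]$ be the hyperbolic plane and let
\[R_*(F)=\KMW_*(F)/(h,2).\]
Killing $\eta$ defines a ring homomorphism $R_*(F)\to k_*(F)$.

\begin{theorem}\label{thm:KMW}
\leavevmode
\begin{enumerate}
\item If the reduction map $\KM_*(F)\to k_*(F)$ lifts to a homomorphism of graded rings $\KM_*(F)\to R_*(F)$, then $I^3(F')=0$.
\item If $-1$ is a square in $F$, then $\KMW_*(F)\to\KM_*(F)$ has a section in the category of graded rings if and only if $I^3(F)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
There is a ring homomorphism $R_*(F)\to W(F')$ with $[f]\mapsto\pf f$ and $\eta\mapsto 1$. It sends $R_n(F)$ into $I^n(F')$ for $n\geq 0$, and the induced map $R_n(F)\to k_n(F')$ is the one that kills $\eta$. Given a lift as in (1), the composition
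\[F^\times=\KM_1(F)\to R_1(F)\to W(F')/I^4(F')\]
is therefore a logarithm, and Theorem~\ref{thm:main} applies. This also proves the necessity in (2).

For the sufficiency, we use that $\KMW_n(F)$ is the fiber product $\KM_n(F)\times_{k_n(F)}I^n(F)$ for $n\geq 0$, compatibly with products (\cite{Morel04}, and \cite{Omanovic} in characteristic $2$). If $F=F'$ and $I^3(F)=0$, the logarithm of Lemma~\ref{lem:exists} is a homomorphism $F^\times\to I(F)$ satisfying the Steinberg relation. It extends to a homomorphism of graded rings $\KM_*(F)\to\bigoplus_{n\geq 0}I^n(F)$ over $k_*(F)$. Together with the identity of $\KM_*(F)$, this defines the required section.
\end{proof}

\begin{remark}
When $-1$ is a square, the fiber product description shows that $\KMW_*(F)\to\KM_*(F)$ always has an additive section, since $I^n(F)\to k_n(F)$ is a surjection of $\F_2$-vector spaces. The obstruction in Theorem~\ref{thm:KMW} (2) is thus purely multiplicative.
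\end{remark}

\subsection{The motivic stable stems}

Let $\1\in\SH(F)$ be the motivic sphere spectrum and $\1^\wedge_2$ its $2$-completion. Recall that $\pi_{-n,-n}H\Z/2=k_n(F)$.

\begin{corollary}\label{cor:stems}
Suppose that $I^3(F')\neq 0$, and let $S$ be $\1$ or $\1_2^\wedge$. Then there is no homomorphism of graded rings
\[\KM_*(F)\to\bigoplus_{n\in\Z}\pi_{-n,-n}S\]
whose composition with the Hurewicz map to $k_*(F)$ is reduction modulo $2$.
\end{corollary}

\begin{proof}
It suffices to treat $S=\1_2^\wedge$. Let $F_0$ be the prime field of $F$. By Morel's theorem \cite{Morel12}, the truncation of $\1\in\SH(F_0)$ to the heart of the homotopy $t$-structure is the unramified Milnor--Witt $K$-theory sheaf. Its quotients by $(h,2)$ and by $(\eta,2)$ in the heart are ring objects. Let $E\to E_0$ be their pullbacks to $\SH(F)$. Since $\operatorname{Spec}F\to\operatorname{Spec}F_0$ is essentially smooth, continuity (\cite[Lemmas A.2 and A.7]{Hoyois}) identifies the map $\pi_{-n,-n}E\to\pi_{-n,-n}E_0$ with $R_n(F)\to k_n(F)$. Moreover, truncation over $F_0$ gives a unital map $H\Z/2\to E_0$ inducing the identity of $k_*(F)$.

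Multiplication by $2$ is zero on $E$ and on $E_0$, so both are $2$-complete. The unit of $E$ therefore extends to a map of ring objects $\1_2^\wedge\to E$. The two maps $\1_2^\wedge\to E_0$ obtained through $E$ and through $H\Z/2$ agree, since they agree on $\1$. A homomorphism as in the statement would thus yield a lift $\KM_*(F)\to R_*(F)$ of the reduction map, contradicting Theorem~\ref{thm:KMW} (1).
\end{proof}

In particular, the corollary applies to every field of characteristic $2$ with $[F:F^2]\geq 8$, and by Theorem~\ref{thm:KMW} (2) this bound cannot be lowered.

\end{document}
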